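\documentclass[12pt]{amsart}
\usepackage{fullpage, amsmath, amsthm, amssymb, enumerate, hyperref}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\Aff{{\mathbb A}}
\def\OO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\bE{{\mathbf E}}
\def\bd{{\mathbf d}}
\def\un{{\mathrm{un}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Decidability, local degrees, and restricted ramification in infinite extensions of $\QQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the decidability of several natural algebraic fields which are defined by conditions at infinitely many primes. Given a computable nondecreasing sequence $(d_p)$, consider the largest algebraic extension of $\QQ$ which, locally at every prime $p$, lies in the compositum of the extensions of $\QQ_p$ of degree at most $d_p$. This field and its ring of integers are decidable if and only if $(d_p)$ is unbounded. We also prove the decidability of the maximal extension of $\QQ$ ramified only at the primes in a given reduced residue class, and of the maximal unramified extension of $\QQ^{(d)}_{ab}$ for all $d\geq 2$.
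\end{abstract}
\maketitle

\section{Introduction}

The decision problem for fields of algebraic numbers has opposite answers at its two extremes. The field $\overline\QQ$ is decidable by quantifier elimination, and van den Dries \cite{vdd} deduced from Rumely's local-global principle \cite{rumely} that its ring of integers is decidable too. Every number field, in contrast, is undecidable by a theorem of Julia Robinson \cite{jr}. The fields in between are the subject of the following problem, which is the starting point of Springer's paper \cite{springer}.

\begin{problem}\label{problem}
Locate the boundary between the decidable and the undecidable infinite algebraic extensions of $\QQ$.
\end{problem}

Much of the progress on the undecidable side concerns fields built from extensions of bounded degree. Write $F^{(d)}$ for the compositum of the extensions of a field $F$ of degree at most $d$, and $F^{(d)}_{ab}$ for its maximal abelian subextension. Mart\'{\i}nez-Ranero, Utreras and Videla \cite{mruv} proved that $\QQ^{(2)}$ is undecidable, and Springer \cite{springer} extended this to $\QQ^{(d)}_{ab}$. Results of Shlapentokh \cite{shlap} and of Mazur, Rubin and Shlapentokh \cite{mrs} now cover every Galois extension of $\QQ$ with uniformly bounded local degrees. For rings of integers of abelian fields, see the recent papers \cite{springer2, mrs2}.

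On the decidable side, the main examples are cut out by conditions at finitely many places. These are the field of totally real numbers, treated by Fried, Haran and V\"olklein \cite{fhv}, and the maximal extensions in which finitely many given primes split completely, treated by Ershov; see \cite{fehm}. Ershov \cite{ershov} and Darni\`ere \cite{darniere} have also developed a general model theory for fields and rings which satisfy a local-global principle with respect to an infinite family of valuations.

In this paper we treat maximal extensions defined by conditions at infinitely many primes. For a sequence $\bd=(d_p)$ of positive integers indexed by the primes, let $\QQ^{[\bd]}$ be the field of all algebraic numbers whose minimal polynomial splits in $\QQ_p^{(d_p)}$ for every $p$. It contains $\QQ^{(d)}$ when $d_p\geq d$ for all $p$. For a set $S$ of primes, let $\QQ_S$ be the maximal extension of $\QQ$ unramified at all finite primes outside $S$. The three parts of the following theorem are proved in Section \ref{examples}.

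\begin{theorem*}\leavevmode
\begin{enumerate}
\item Let $\bd$ be computable and nondecreasing. The first-order theory of $\QQ^{[\bd]}$ is decidable if and only if $\bd$ is unbounded. The same holds for its ring of integers.
\item Let $S$ contain all but finitely many primes in some reduced residue class. The first-order theory of $\QQ_S$ is Turing equivalent to $S$. In particular, it is decidable if and only if $S$ is computable.
\item For every $d\geq2$, the maximal unramified extension of $\QQ^{(d)}_{ab}$ and its ring of integers have decidable first-order theories.
\end{enumerate}
\end{theorem*}

The undecidability in part (1) follows from \cite{shlap,mrs}; the decidability statements are new. Part (1) solves Problem \ref{problem} for the family $\QQ^{[\bd]}$. It shows that the uniform bound on local degrees in the undecidability results above cannot be relaxed to any computable bound that increases to infinity, however slowly. Part (2) applies, for instance, to the compositum of all number fields ramified only at primes congruent to $3$ modulo $4$. Galois groups of fields of this kind were studied by Ivanov \cite{ivanov}. Our methods do not reach $\QQ_S$ for finite $S$, nor the maximal abelian and solvable extensions of $\QQ$.

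All three parts come from one criterion, Theorem \ref{transfer}, which reduces the theory of such a field to the theories of its localizations whenever a local-global principle holds for curves. Moret-Bailly's theorem \cite{mb} is not enough for this purpose, because it controls the field of definition of a point at only finitely many places. We obtain control at all the required places in two ways. In Section \ref{pencils} we move a divisor in a pencil. In Section \ref{primes} we carry out a version of Belyi's descent \cite{belyi} which respects local conditions, and then apply the theorem of Green, Tao and Ziegler.

\section{Sufficient Conditions For Decidability}

Throughout, ``almost all'' means all but finitely many. By \emph{local data} we mean a family $\bE=(E_p)_{p\in P}$, where $P$ is a nonempty set of primes and $E_p$ is a Galois extension of $\QQ_p$, possibly infinite. Put
$$
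L=\{\alpha\in\overline\QQ : \text{the minimal polynomial of $\alpha$ splits in $E_p$ for all } p\in P\}.
$$
This is a Galois extension of $\QQ$. Let $\OO\subseteq L$ be the ring of elements integral at all places above $P$. If $F\subseteq L$ is a number field and $v$ is a place of $F$ above $p\in P$, we fix an embedding $F_v\subseteq E_p$ and write $E_v$ for $E_p$ viewed as an extension of $F_v$.

Integral points on an affine curve are defined using a fixed embedding in affine space. For almost all places, the choice of embedding does not matter.

\begin{definition}\label{lgp}
We say that $\bE$ satisfies the \emph{local-global principle} if the following holds. Let $F\subseteq L$ be a number field, $C$ a smooth geometrically integral affine curve over $F$, and $C'\to C$ a finite \'etale cover. For each place $v$ above $P$, let $U_v\subseteq C(E_v)$ be nonempty, open and stable under $\mathrm{Gal}(E_v/F_v)$. Assume that, for almost all $v$, the set $U_v$ contains every integral point of $C(E_v)$ whose fiber in $C'$ consists of $E_v$-points. Let $C_1,\dots,C_k$ be integral finite covers of $C$. Then there is a closed point $x\in C$ such that
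\begin{enumerate}[(i)]
\item for every $v$ above $P$, all points of $C(\overline F_v)$ lying over $x$ belong to $U_v$;
\item the fiber of each $C_i$ over $x$ is the spectrum of a field.
\end{enumerate}
\end{definition}

Condition (i) forces the residue field of $x$ to embed in $L$.

Let $T$ be the set of sentences in the language of valued fields which hold in $E_p$ for all $p\in P$, and let $T_\infty$ be the set of those which hold for almost all $p\in P$.

\begin{theorem}\label{transfer}
Suppose that $\bE$ satisfies the local-global principle and that, for each $n$, almost all $E_p$ contain the unramified extension of $\QQ_p$ of degree $n$. Then the first-order theory of the pair $(L,\OO)$ is decidable relative to $T$ and $T_\infty$.
\end{theorem}

We assume these hypotheses for the rest of the section.

\subsection{Henselian fields}
Every model of $T$ is a nontrivially valued henselian field of characteristic $0$. We need two consequences of the model theory of such fields.

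\begin{lemma}\label{open}
Let $M\models T$, let $C$ be an integral curve over a subfield $A\subseteq M$, and let $x\in C(M)$ be generic over $A$. A formula with parameters in $A$ which holds at $x$ holds on a neighborhood of $x$ in $C(M)$.
\end{lemma}
\begin{proof}
Henselian fields of characteristic $0$ eliminate field quantifiers relative to their leading term structures \cite[Proposition 4.3]{flenner}. So there are finitely many polynomials over $A$ and an integer $n\geq1$ such that the truth of the formula depends only on the classes of their values in $\{0\}\cup M^\times/(1+n\mathfrak m)$, where $\mathfrak m$ is the maximal ideal. Each of these polynomials either vanishes on $C$ or is nonzero at $x$. In both cases its class is constant near $x$.
\end{proof}

\begin{lemma}\label{generic}
Let $M$ and $M'$ be elementarily equivalent models of $T_\infty$ containing a common algebraically closed, trivially valued subfield $\Omega$. Then $M$ and $M'$ satisfy the same sentences with parameters in $\Omega$.
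\end{lemma}
\begin{proof}
The residue characteristic is $0$. By the Ax--Kochen--Ershov principle, in the form of relative quantifier elimination \cite{pas}, it suffices to show that the residue fields are elementarily equivalent over $\Omega$. Each is elementarily equivalent to an ultraproduct of algebraic extensions of finite fields of growing characteristic, so it is pseudo-algebraically closed with procyclic absolute Galois group. The two residue fields have extensions of the same degrees, so their Galois groups are isomorphic. Since $\Omega$ is algebraically closed, the elementary equivalence theorem for pseudo-algebraically closed fields \cite[Theorem 20.3.3]{fj} applies.
\end{proof}

\subsection{The axioms}
Expand the language of rings by a relation symbol $[\varphi]$ for each formula $\varphi$ of the language of valued fields. This device goes back to Feferman and Vaught, and our general approach is modeled on \cite{vdd,ershov,darniere}. In $L$, we declare that $[\varphi](a)$ holds if $E_p\models\varphi(\iota a)$ for all $p\in P$ and all embeddings $\iota\colon L\to E_p$. We read $[\varphi]$ as ``$\varphi$ holds \emph{everywhere}'' and $\neg[\neg\varphi]$ as ``$\varphi$ holds \emph{somewhere}''. The ring $\OO$ is defined by one of these relations.

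A monic polynomial over a valued field \emph{splits into units} if it is a product of factors $Z-u$ with $u$ of valuation zero. Consider the following axioms on a field $K$ of characteristic $0$ in the expanded language.

\begin{enumerate}
\item[(A1)] An irreducible polynomial $f\in\QQ[X]$ has a root in $K$ if and only if it has one in $L$. If so, each root in $K$ satisfies the same unary relations $[\varphi]$ as the roots in $L$.

\item[(A2)] Suppose $T$ contains the universal closure of $\theta\wedge\varphi_1\wedge\dots\wedge\varphi_n\to\psi$, where $\theta$ is a quantifier-free ring formula and the other formulas are applied to arbitrary tuples of variables. Then $\theta\wedge[\varphi_1]\wedge\dots\wedge[\varphi_n]\to[\psi]$ holds identically in $K$.

\item[(A3)] A monic polynomial over $K$ which splits everywhere splits in $K$.

\item[(A4)] Let $\theta$ be a sentence with $\neg\theta\notin T_\infty$, and let $g\in K[Z]$ be monic with $g(0)\neq0$. Then the statement ``$\theta$, and $g$ splits into units'' holds somewhere.

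\item[(A5)] Let $\Phi\in K[X,Y]$ be absolutely irreducible and monic in $Y$. Let $G,g_1,\dots,g_k\in K[X,Y,Z]$ be monic in $Z$, with $\Phi\nmid G(X,Y,0)$ and with each $g_i$ irreducible over the function field of the curve $\Phi=0$. Let $\varphi,\psi_1,\dots,\psi_m$ be valued field formulas in $x,y$ with parameters in $K$. Assume that
\begin{enumerate}[(a)]
\item everywhere, $\varphi$ holds near some smooth point of the curve;
\item for each $j$, somewhere, $\varphi\wedge\psi_j$ holds near some smooth point of the curve;
\item everywhere, $\varphi$ holds at each point $(x,y)$ of the curve at which $G(x,y,Z)$ splits into units.
\end{enumerate}
Then the curve has a point $(b,c)\in K^2$ such that $\varphi(b,c)$ holds everywhere, each $\psi_j(b,c)$ holds somewhere, and each $g_i(b,c,Z)$ either splits in $K$ or has no root in $K$.
\end{enumerate}

For bounded degrees, the hypotheses on the polynomials in (A5) are effectively first-order. Indeed, by the primitive element theorem, $g_i$ is irreducible over the function field exactly when the resultant in $Y$ of $\Phi$ and $g_i(X,Y,Z-\lambda Y)$ is irreducible in $K[X,Z]$ for some $\lambda\in K$. In (A1), the polynomial $f$ has a root in $L$ if and only if $T$ says that $f$ splits. In that case its roots satisfy $[\varphi]$ if and only if $T$ says that all roots of $f$ satisfy $\varphi$. The axioms can therefore be enumerated from $T$ and $T_\infty$.

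\begin{lemma}\label{sound}
The field $L$ satisfies \textnormal{(A1)--(A5)}.
\end{lemma}
\begin{proof}
Axioms (A1)--(A3) follow from the definitions. In (A4), the roots of $g$ lie in a number field which is Galois over $\QQ$. For almost all $p\in P$, this field is unramified at $p$ and so embeds in $E_p$, and the roots are units above $p$. Since $\theta$ holds in infinitely many $E_p$, the axiom follows.

Before proving (A5), we observe that finitely many given places of a number field $F\subseteq L$ above $P$ can be made to have arbitrarily many extensions by enlarging $F$ inside $L$. Apply Definition \ref{lgp} to $C=\mathbb G_m$, with $C'=C_1$ the squaring cover. Take $U_v=\{x:|x-1|_v<|4|_v\}$ at the given places, and the set of squares of units elsewhere. We obtain $x$ such that $F(\sqrt x)\subseteq L$ is quadratic over $F(x)$, and all places above the given ones split in this quadratic extension. Now repeat.

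Suppose the data of (A5) are defined over a number field $F\subseteq L$. Let $v_j$ be a place of $F$ witnessing (b) for $\psi_j$. By the observation, we may assume that the $v_j$ are distinct. Choose a smooth affine open subset $C$ of the curve over which the reduced cover $C'$ defined by $G=0$ is \'etale and $Z$ is invertible. Let $U_v$ be the interior of the subset of $C(E_v)$ defined by $\varphi$, or by $\varphi\wedge\psi_j$ if $v=v_j$. These sets are Galois stable, and they are nonempty by (a) and (b). For almost all $v$, the polynomial $G$ splits into units at each integral point with split fiber in $C'$. Such points form an open set, so they lie in $U_v$ by (c).

The local-global principle, with $C_i$ defined by $g_i=0$, gives a point $(b,c)\in L^2$ at which $\varphi$ holds everywhere and each $\psi_j$ holds somewhere. Moreover $g_i(b,c,Z)$ is irreducible over $F(b,c)$. As $L$ is normal over $F(b,c)$, this polynomial splits in $L$ if it has a root there.
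\end{proof}

\subsection{Completeness}
Let $K$ be a model of the axioms. A \emph{place} of $K$ is a field embedding $\iota$ of $K$ into a model $M$ of $T$ such that $M\models\varphi(\iota a)$ whenever $K\models[\varphi](a)$. By (A2) and compactness, $K\models[\varphi](a)$ if and only if $\varphi(a)$ is true at every place of $K$. Places exist, because by (A1) a contradictory formula does not hold everywhere.

\begin{prop}\label{complete}
The axioms \textnormal{(A1)--(A5)} are complete.
\end{prop}
\begin{proof}
Let $K$ and $K'$ be $\aleph_1$-saturated models. Consider the isomorphisms $\sigma\colon A\to A'$ which preserve all relations $[\varphi]$ and their negations, where $A\subseteq K$ and $A'\subseteq K'$ are countable relatively algebraically closed subfields. We show that they form a back-and-forth system. By (A1) and the primitive element theorem, there is such an isomorphism between the fields of algebraic numbers in $K$ and $K'$.

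Given $\sigma$ and $b\in K\setminus A$, let $B$ be the relative algebraic closure of $A(b)$ in $K$. We must extend $\sigma$ to an embedding $B\to K'$ which preserves the relations and their negations, and under which no monic irreducible $g\in B[Z]$ of degree greater than $1$ acquires a root in $K'$. The last requirement says that the image is relatively algebraically closed. By saturation, it is enough to meet finitely many requirements.

The elements of $B$ involved in them lie in a field $A(b,c)$ with $c$ integral over $A[b]$. Let $\Phi(b,Y)$ be the minimal polynomial of $c$. It is absolutely irreducible as a polynomial in two variables, because $K/A$ is regular. Write the elements as rational functions of $b$ and $c$. By the description of the relations in terms of places, the requirements on the relations amount to one formula $\varphi(b,c)$ holding everywhere and finitely many formulas $\psi_j(b,c)$ holding somewhere. These have parameters in $A$. We include in $\varphi$ the nonvanishing of the denominators and of the other nonzero elements that occur.

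After rescaling $Z$, the irreducible polynomials involved have the form $g_i(b,c,Z)$, with $g_i\in A[X,Y,Z]$ monic in $Z$. They do not split in $K$. By (A3), we may include ``$g_i(x,y,Z)$ does not split'' among the $\psi_j$.

Conditions (a) and (b) of (A5) hold in $K$, by Lemma \ref{open} applied to the image of $(b,c)$ at each place. We claim that (c) holds for some $G\in A[X,Y,Z]$, monic in $Z$, with $\Phi\nmid G(X,Y,0)$. Suppose not. The set of such $G$ is closed under products. By compactness, there are a model $M\supseteq A$ of $T$ and a point $(b_1,c_1)\in M^2$ of the curve at which $\varphi$ fails and every such $G$ splits into units. Taking $G=Z-h(X,Y)$ shows that $(b,c)\mapsto(b_1,c_1)$ defines an embedding of $A(b,c)$. Taking all $G$ shows that $M$ contains a trivially valued algebraic closure of the image.

In particular $M$ has residue characteristic $0$. This implies $M\models T_\infty$: for each $\theta\in T_\infty$ there is an integer $n\geq1$ such that $T$ says that $\theta$ holds if $n$ is a unit. By (A4) and compactness, $K$ has a place in some $M'\equiv M$ which contains a trivially valued algebraic closure of $K$. The formula $\varphi(b,c)$ holds in $M'$, while $\varphi(b_1,c_1)$ fails in $M$. This contradicts Lemma \ref{generic} and proves the claim.

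Conditions (a)--(c) assert relations $[\,\cdot\,]$, or their negations, of tuples from $A$. Hence $\sigma$ carries them to $K'$. The irreducibility hypotheses also carry over, because $K'/A'$ is regular. Let $(b',c')$ be the point which (A5) provides in $K'$. Each $g_i(b',c',Z)$ fails to split at some place, so it does not split in $K'$, and therefore has no root in $K'$. Thus $(b',c')$ meets all the requirements. The same argument applies with $K$ and $K'$ interchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
By Lemma \ref{sound} and Proposition \ref{complete}, the theory of $L$ in the expanded language has a complete axiomatization which can be enumerated from $T$ and $T_\infty$. To decide a sentence, search for a proof of it or of its negation.
\end{proof}

\section{Using pencils of divisors}\label{pencils}

Our first local-global principle allows the fields $E_p$ to be finite over $\QQ_p$.

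\begin{theorem}\label{lgp1}
Suppose that, for each $n$, almost all $E_p$ contain $\sqrt p$ and the unramified extension of $\QQ_p$ of degree $n$. Then $\bE$ satisfies the local-global principle.
\end{theorem}

Fix data as in Definition \ref{lgp}. At finite places not above $P$, put $E_v=\overline F_v$ and $U_v=C(\overline F_v)$. For each $n$ and almost all $v$, the field $E_v$ contains every extension of $F_v$ of degree at most $n$ and ramification index at most $2$. For almost all $v$, the fiber of $C'$ over an integral point splits in an unramified extension of bounded degree of the field of that point. Consequently:
\begin{enumerate}
\item[$(*)$] For each $n$ and almost all $v$, the set $U_v$ contains all integral points defined over extensions of $F_v$ of degree at most $n$ and ramification index at most $2$.
\end{enumerate}

Let $\overline C$ be the smooth completion of $C$ and $g$ its genus. Let $Z=\overline C\setminus C$ be the reduced boundary, of degree $z$, and put $n_0=2g+z+1$. Choose a finite set $\Sigma$ of finite places so large that, over the ring $R$ of $\Sigma$-integers, the following hold.
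\begin{itemize}
\item The curve $\overline C$ extends to a smooth projective $R$-curve $\cC$, the boundary $Z$ extends to a divisor $\cZ$ which is \'etale over $R$, and $\cC\setminus\cZ$ defines the integral points.
\item The line bundle $\OO(\cZ)|_{\cZ}$ has a generator $\tau$.
\item For $v\notin\Sigma$, the conclusion of $(*)$ holds with $n=n_0$, the residue field $k_v$ has more than $2n_0+2g$ elements, and $\cC\setminus\cZ$ has a $k_v$-point.
\end{itemize}
For $Nz\geq n_0$ and a unit $\varepsilon$ on $\cZ$, set
$$
V(N,\varepsilon)=\{f\in H^0(\cC,\OO(N\cZ)) : f|_{\cZ}=\varepsilon\tau^N\}.
$$
By Riemann--Roch this is a coset of $H^0(\cC,\OO((N-1)\cZ))$, and its formation commutes with base change. We call an $F_v$-point $f$ of $V(N,\varepsilon)$ \emph{good} if all its zeros are simple and lie in $U_v$. This is an open condition.

At the places in $\Sigma$, the next lemma is Moret-Bailly's argument \cite[II, \S3]{mb}. What we need in addition is that one degree $N$ serves for all places at once.

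\begin{lemma}\label{uniform}
There are pairs $(N,\varepsilon)$, with $N$ arbitrarily large, such that $V(N,\varepsilon)$ has a good $F_v$-point for every finite place $v$. For $v\notin\Sigma$, this point can be taken integral.
\end{lemma}
\begin{proof}
First let $v\notin\Sigma$, and let $(N,\varepsilon)$ be arbitrary. Choose a divisor $D$ consisting of $Nz-n_0$ distinct $\OO_v$-points of $\cC\setminus\cZ$. The bundle $\mathcal L=\OO(N\cZ-D)$ has degree $n_0$, so $\mathcal L(-\cZ)$ is very ample on the special fiber. On that fiber, consider the affine space of sections of $\mathcal L$ restricting to $\varepsilon\tau^N$. A multiple zero at a given point imposes two independent conditions, so the general section has simple zeros. The remaining sections lie on a hypersurface of degree at most $2n_0+2g-2$, given by the dual variety. By the size of $k_v$, some section over $k_v$ has simple zeros. A general lift of it to $\OO_v$ has no zero in common with $D$ on the generic fiber. Its zeros are integral, unramified, and of degree at most $n_0$. Viewed as a section of $\OO(N\cZ)$, it is therefore good.

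Now consider the places in $\Sigma$. Let $J$ be the generalized Picard scheme of line bundles on $\overline C$ with a trivialization along $Z$, and $J^0$ its degree zero part. In degree at least $n_0$, the scheme of effective divisors on $C$ is a bundle of affine spaces over the corresponding component of $J$. Choose $m$ with $mz\geq n_0$ so that, for every $v\in\Sigma$, there is a reduced effective $F_v$-rational divisor $D_v$ of degree $mz$ supported in $U_v$. The classes of all such divisors form an open set $W_v\subseteq J(F_v)$.

The group $J^0(F_v)$ is an extension of a compact group by $\OO(Z_{F_v})^\times/F_v^\times$. By the finiteness of class numbers, the quotient of $\prod_{v\in\Sigma}J^0(F_v)$ by the image of $\OO(\cZ)^\times$ is quasi-compact. In a quasi-compact group, arbitrarily large multiples of any element lie in any given neighborhood of $0$. Apply this to the tuple of classes $[D_v]-(\OO(mZ),\tau^m)$. We obtain arbitrarily large $k$ and units $\varepsilon$ such that, with $N=km$,
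$$
(\OO(NZ),\varepsilon\tau^N)-(k-1)[D_v]\in W_v\qquad\text{for all } v\in\Sigma .
$$
This remains true if we perturb the $k-1$ copies of $D_v$ to make them disjoint. The class in $W_v$ is represented by a reduced divisor in $U_v$, and we can move it within its affine space to avoid those copies. The sum of all $k$ divisors is then the divisor of zeros of a good point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lgp1}]
Take $(N,\varepsilon)$ from Lemma \ref{uniform} with $(N-1)z\geq 2g+2$. Let $\Sigma_1\supseteq\Sigma$ be a finite set outside of which the residue characteristic exceeds $2Nz+2g$ and the conclusion of $(*)$ holds with $n=Nz$. By strong approximation, the $f\in V(N,\varepsilon)$ which are good at all places of $\Sigma_1$ are Zariski dense. Ramification of index at least $3$ at a given point of $C$ imposes two independent conditions on $f$. We can therefore choose such an $f$ with all ramification indices on $C$ at most $2$.

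The map $f\colon\cC\setminus\cZ\to\Aff^1_R$ is finite and flat of degree $Nz$. Outside a finite set $\Sigma_2\supseteq\Sigma_1$, its reductions also have ramification indices at most $2$. We now find conditions on $r\in\OO_F$ under which the fiber $f^{-1}(r)$ lies in $U_v$.
\begin{itemize}
\item If $v\in\Sigma_1$, it suffices that $r$ be $v$-adically close to $0$.
\item If $v\in\Sigma_2\setminus\Sigma_1$, the reduction of $f$ is separable and has fewer than $2Nz+2g$ branch values. It suffices that $r$ reduce to an element of $k_v$ which is not one of them.
\item If $v\notin\Sigma_2$, no condition is needed. Over the strict henselization of $\OO_v$, the fiber is a disjoint union of finite flat schemes of rank at most $2$, so $(*)$ applies.
\end{itemize}
All these conditions hold on a coset of a nonzero ideal of $\OO_F$. By Hilbert's irreducibility theorem, this coset contains an $r$ over which the fibers of $C\to\Aff^1$ and of all the $C_i\to\Aff^1$ are spectra of fields. The closed point $x=f^{-1}(r)$ has the required properties.
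\end{proof}

\section{Using linear forms in primes}\label{primes}

The points constructed above may be ramified at any large prime. We now confine the ramification to an arithmetic progression. In this section, $S$ contains almost all primes congruent to $a_0$ modulo $m_0$, where $\gcd(a_0,m_0)=1$, and $P\neq\emptyset$ is the complement of $S$. Write $\QQ_p^\un$ for the maximal unramified extension of $\QQ_p$, and $\ZZ_p^\un$ for its valuation ring.

\begin{theorem}\label{lgp2}
The local data $(\QQ_p^\un)_{p\in P}$, for which $L=\QQ_S$, satisfy the local-global principle.
\end{theorem}

We use the following two results. Bary-Soroker and Schlank \cite{bs} have used the second to limit the ramification in specializations of covers with rational branch points.

\begin{theorem}[{\cite{rumely}, \cite[I, Th\'eor\`eme 1.7]{mb}}]\label{rum}
Let $F$ be a number field and $R=\OO_F[1/N]$. A smooth, separated, surjective $R$-scheme of finite type with geometrically irreducible generic fiber contains an integral closed subscheme which is finite and surjective over $R$.
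\end{theorem}

\begin{theorem}[\cite{gt,gt2,gtz}]\label{GTZ}
Let $\ell_1,\dots,\ell_k$ be integral affine-linear forms on $\ZZ^2$ whose linear parts are pairwise nonproportional and are simultaneously positive somewhere. Suppose that no prime divides $\ell_1\cdots\ell_k$ at every point of $\ZZ^2$. Then, for large $H$, there are $\gg H^2/(\log H)^k$ integer points of $[-H,H]^2$ at which all the $\ell_i$ are prime.
\end{theorem}

\subsection{Moving to the projective line}
Fix data as in Definition \ref{lgp}. Here $U_v$ contains all integral points of $C(\QQ_p^\un)$ for almost all $v$.

\begin{lemma}\label{line}
There are a nonconstant $y\in F(C)$ and a primitive $G\in\ZZ[X]$ with the following property. If $v$ lies above $p\in P$, and $t\in\ZZ_p^\un$ is such that $G(t)$ is a unit, then all points of $\overline C(\overline F_v)$ with $y=t$ lie in $U_v$.
\end{lemma}
\begin{proof}
Let $R=\OO_F[1/N]$, where $N$ is a suitable product of primes in $S$. We first construct a regular projective model $\cY$ of $\overline C$ over $R$ and an open subscheme $\cX$, smooth and surjective over $R$ with generic fiber $C$, whose $\OO_v^\un$-points lie in $U_v$ for all $v$ above $P$. Start with any regular projective model, and remove the closure of $\overline C\setminus C$. This works at almost all places, and $N$ disposes of the exceptions above $S$. At each other exception $v$, choose a point of $U_v$. Being unramified, it specializes into the smooth locus. Blow up its specialization repeatedly. Eventually, every unramified point specializing to the last exceptional curve is so close to a conjugate of the chosen point that it lies in $U_v$. In the fiber of $\cX$ at $v$, keep only the points of that curve where the model is smooth.

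Let $D\subseteq\cX$ be given by Theorem \ref{rum}. It is a Cartier divisor on $\cY$, and $\OO(D)|_D$ has finite order because $\mathrm{Pic}(D)$ is finite. The maps $H^1(\cY,\OO((k-1)D))\to H^1(\cY,\OO(kD))$ are surjections of noetherian modules, so they are bijective for large $k$. Hence, for a suitable $k$, a generator of $\OO(kD)|_D$ lifts to a section $y_0$ of $\OO(kD)$. It defines a morphism $y_0\colon\cY\to\PP^1_R$ with polar divisor $kD$.

Call a component of a closed fiber \emph{relevant} if it meets $D$. Its generic point then lies in $\cX$, and $y_0$ is nonconstant on it. Let $n>1$ be divisible by $k$ and by the residue characteristics of the places where $D$ is not \'etale. We claim that some $z\in\OO(\cY\setminus D)$ has $dz\neq0$ on every relevant component above $n$. The valuations of these components extend Gauss valuations of $F(y_0)$. By approximation, choose $z_0\in F(C)$ integral at all extensions of the Gauss valuations above $n$, with $dz_0\ne0$ on these components. There is $s\in R[y_0]$, nonzero modulo each place above $n$, such that $sz_0$ is integral over $R[y_0]$. Then $z=s^nz_0$ has the required properties.

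For large $j$, the function $y=y_0^{n^j}+z$ defines a morphism $\cY\to\PP^1_R$ with polar divisor $kn^jD$. On relevant components above $n$, we have $dy=dz\neq0$. On the other relevant components, $y$ has a pole of order prime to the characteristic, so again $dy\neq0$. On the remaining components, $y$ is constant.

Let $W\subseteq\cY$ be the closed set of points which are outside $\cX$ or at which $y$ is not \'etale. We have shown that $y(W)$ is finite in every fiber. The image of $y(W)\cap\Aff^1_R$ in $\Aff^1_{\ZZ[1/N]}$ is thus closed and contains no fiber. Its ideal is generated by finitely many polynomials whose coefficients together generate the unit ideal. Multiplying these by widely spaced powers of $X$, adding, and rescaling gives a primitive $G\in\ZZ[X]$ in the ideal. If $G(t)$ is a unit, then $y^{-1}(t)$ is contained in $\cX$ and is finite \'etale over $\OO_v^\un$. It is therefore a disjoint union of $\OO_v^\un$-points of $\cX$.
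\end{proof}

Call a family of sets $\cU_p\subseteq\PP^1(\QQ_p^\un)$, indexed by $P$, \emph{solvable} if there are a nonconstant $\rho\in\QQ(X)$ and a non-thin set of $r\in\QQ$ such that $\rho^{-1}(r)\subseteq\cU_p$ for all $p\in P$. Preimages are always taken in $\PP^1(\overline\QQ_p)$, and thin sets are as in \cite[Chapter 3]{serre}. Our remaining task is to prove the following.

\begin{prop}\label{core}
For each primitive $G\in\ZZ[X]$, the family $\cU_p=\{t\in\ZZ_p^\un: G(t)\text{ is a unit}\}$ is solvable.
\end{prop}

\subsection{Removing irrational branch points}
For points $x,x'\in\PP^1(\overline\QQ_p)$ with primitive coordinates $(u:w)$ and $(u':w')$, put $\delta_p(x,x')=v_p(uw'-u'w)$. A \emph{configuration} consists of
\begin{itemize}
\item a finite set $A\subseteq\PP^1(\QQ)$ and a finite Galois stable set $B\subseteq\PP^1(\overline\QQ)\setminus\PP^1(\QQ)$;
\item a finite set $\Sigma\subseteq P$ containing every $p\in P$ with $p\leq\#(A\cup B)$;
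\item for each $p\in\Sigma$, an open subset $V_p\subseteq\PP^1(\QQ_p^\un)$ which meets $\PP^1(\QQ_p)$.
\end{itemize}
Let $x\in\PP^1(\QQ_p^\un)\setminus(A\cup B)$. For $p\in\Sigma$, we call $x$ \emph{admissible} if $x\in V_p$. For $p\in P\setminus\Sigma$, we call it admissible if
$$
\delta_p(x,a)=0\ \text{ for all } a\in A\qquad\text{and}\qquad \delta_p(x,b)\in2\ZZ\ \text{ for all } b\in B.
$$
For every $p\in P$, the admissible points form an open set which meets $\PP^1(\QQ_p)$. We can therefore enlarge $\Sigma$ without changing these sets. The configuration is solvable if they form a solvable family.

The local computation in the next lemma is the usual description of inertia in specializations; compare \cite{beckmann}.

\begin{lemma}\label{push}
Let $\cU_p\subseteq\PP^1(\QQ_p^\un)$ be open sets, and let $\Delta\subseteq\PP^1(\overline\QQ)$ be finite and Galois stable. Assume that almost all $\cU_p$ contain every unramified point not congruent to a point of $\Delta$. Let $f\in\QQ(X)$ be nonconstant, and suppose that
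\begin{enumerate}[(i)]
\item $f(\Delta)\subseteq\PP^1(\QQ)$;
\item the ramification indices of $f$ above irrational points are at most $2$;
\item for each $p\in P$, some noncritical value $r_p\in\PP^1(\QQ_p)$ satisfies $f^{-1}(r_p)\subseteq\cU_p$.
\end{enumerate}
Then there is a configuration, in which $B$ is the set of irrational critical values of $f$, whose solvability implies that of $(\cU_p)$.
\end{lemma}
\begin{proof}
Let $A$ consist of $f(\Delta)$ and the rational critical values. Choose $\Sigma$ so large that, for $p\in P\setminus\Sigma$, the assumption on $\cU_p$ holds, $p>\max(2,\deg f)$, the map $f$ has good reduction, and the points of $f^{-1}(A\cup B)$ have distinct reductions, as do those of $A\cup B$. For $p\in\Sigma$, let $V_p$ be a small neighborhood of $r_p$. It suffices to show that $f^{-1}(t)\subseteq\cU_p$ for every admissible $t$, because we can then replace $\rho$ by $\rho\circ f$. For $p\in\Sigma$ this follows from the implicit function theorem.

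Let $p\notin\Sigma$ and $f(x)=t$. Since $t$ is not congruent to a point of $A$, the point $x$ is not congruent to a point of $\Delta$. So we only need $x$ to be unramified. If $t$ is not congruent to a point of $B$, this is Hensel's lemma. Otherwise $t$ is congruent to some $b\in B$, and $x$ to some $x_0\in f^{-1}(b)$. Inertia fixes $b$ and $x_0$, because it fixes their reductions. In integral coordinates centered at these points, $f$ is $z^e$ times a unit power series, where $e\leq2$. As $p$ is odd and $\delta_p(t,b)$ is even, $x$ is unramified.
\end{proof}

\begin{lemma}\label{start}
If every configuration is solvable, then Proposition \ref{core} holds.
\end{lemma}
\begin{proof}
Let $\Delta$ consist of $\infty$ and the roots of $G$, and let $\Gamma$ be the primitive binary form with simple zeros at $\Delta$. Put $n=\deg\Gamma$. Then $\cU_p$ is the set of unramified points at which $\Gamma$ is a unit. The subscheme $\Gamma=0$ of $\PP^1_\ZZ$ is finite over $\ZZ$, so $\OO(1)$ has finite order on it. Hence, for arbitrarily large $k$, there is an integral form $H_0$ of degree $kn$ which has no common zero with $\Gamma$ in any characteristic. We apply Lemma \ref{push} to
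$$
f=\frac{H_0+\Gamma J}{\Gamma^k},
$$
where $J$ is an integral form of degree $kn-n$ to be chosen. Condition (i) holds because $f(\Delta)=\{\infty\}$.

Fix a prime $p$ and a closed point of $\PP^1_{\FF_p}$ of degree $j\leq kn/2$. The proportion of forms $J$ modulo $p$ for which $H_0+\Gamma J$ has a multiple zero there is at most $p^{-2j}+p^{-(kn-n+1)}$. The sum over all such closed points is at most
$$
\frac{p+1}{p^2}+\sum_{j\geq2}\frac1{jp^j}+3p^{\,n-1-kn/2}.
$$
For large $k$, this is at most $0.95+3\cdot2^{\,n-1-kn/2}<1$ for every $p$. We can therefore choose $J$ so that $H_0+\Gamma J$ is squarefree modulo every $p\leq2kn$. For these primes, (iii) holds with $r_p=0$. For $p>2kn$, the reduction of $f$ is separable with fewer than $p$ branch values, and (iii) holds for any integer $r_p$ avoiding them.

Finally, ramification of index at least $3$ at a given point outside $\Delta$ imposes two independent conditions on $J$. The forms satisfying our congruences are Zariski dense, so we can also arrange (ii).
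\end{proof}

Belyi's descent applies the polynomial vanishing on $B$ in order to lower the number of irrational branch points. That polynomial need not satisfy (iii). We repair this with one extra factor.

\begin{lemma}\label{descent}
Given a configuration with $\#B=n>0$, there is a configuration with $\#B<n$ whose solvability implies that of the given one.
\end{lemma}
\begin{proof}
Note that $n\geq2$. Enlarge $\Sigma$ so that, for $p\in P\setminus\Sigma$, we have $p>\#A+n+2$ and the points of $A\cup B$ have distinct reductions. By weak approximation, some rational point outside $A$ is admissible at every $p\in\Sigma$. Move it to $\infty$ by an element of $\mathrm{GL}_2(\ZZ)$, which preserves every $\delta_p$. Let $\Sigma_1$ be the finite set of $p\in P\setminus\Sigma$ at which $\infty$ is congruent to a point of $A\cup B$.

Let $m\in\ZZ[X]$ be the primitive polynomial with simple roots $B$, and let $\lambda$ be its leading coefficient. Choose $e\in\{1,2\}$ so that $D=n+e$ is even. For $x_0\in\QQ$, put
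$$
c=x_0+e\,\frac{m(x_0)}{m'(x_0)},\qquad f(X)=m(X)(X-c)^e .
$$
We apply Lemma \ref{push} to the sets of admissible points, with $\Delta=A\cup B$. Condition (i) is clear. Apart from $\infty$ and possibly $c$, the critical points of $f$ are the $n$ solutions of $X+e\,m(X)/m'(X)=c$. They are simple for all but finitely many $x_0$, which gives (ii). One of them is $x_0$, so $f$ has at most $n-1$ irrational critical values.

By weak approximation, take $x_0$ to be $p$-adically very large for $p\in\Sigma$, and $p$-integral with $m'(x_0)$ a unit for $p\in\Sigma_1$. We verify (iii) in three cases.

\emph{Case 1: $p\in\Sigma$.} As $x_0\to\infty$ we have $c/x_0\to D/n$, and so
$$
\frac{f(cY)}{\lambda c^D}\longrightarrow h(Y)=Y^n(Y-1)^e .
$$
We claim that, for some $r\in\ZZ_p^\times$, the roots of $h-r$ are simple and unramified. We have $h'=Y^{n-1}(Y-1)^{e-1}(DY-n)$. For odd $p$ the last factor is nonzero modulo $p$, so the reduction of $h$ has at most one nonzero finite critical value, and we choose $r$ to avoid it. For $p=2$ take $r=1$. Then $h-1$ is either $Y^n(Y-1)-1$ or the product of the two coprime polynomials $Y^{n/2}(Y-1)\pm1$. Each of these is separable modulo $2$, which proves the claim. When $c$ is large, it follows that the solutions of $f(X)=\lambda c^Dr$ are simple, unramified, and of absolute value $|c|_p$. They are close to $\infty$, and hence admissible.

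\emph{Case 2: $p\notin\Sigma$ and $c$ is $p$-integral.} At most one point of $B$ reduces to $\infty$, so the reduction $\bar f$ has degree $D$ or $D-1$. Choose a unit $r\in\ZZ_p$ whose reduction is neither a critical value of $\bar f$ nor a value of $\bar f$ at the reduction of a point of $A$. The integral roots of $f-r$ are simple, unramified and not congruent to points of $A\cup B$.

If $\deg\bar f=D-1$, there is one further root $x=(u:w)\in\PP^1(\QQ_p)$, with $u$ a unit and $p\mid w$. It is congruent to exactly one point of $A\cup B$, namely the point $b\in B$ which reduces to $\infty$. If $m^*$ is the homogenization of $m$, then $m^*(u,w)(u-cw)^e=rw^D$. Thus
$$
\delta_p(x,b)=v_p(m^*(u,w))=D\,v_p(w)
$$
is even, and $x$ is admissible as well.

\emph{Case 3: $p\notin\Sigma$ and $c$ is not $p$-integral.} Then $p\notin\Sigma_1$, so $\lambda$ is a unit and every nonintegral unramified point is admissible. Consider the equation $m(X)(X/c-1)^e=r$, whose reduction is $\pm\bar m(X)=\bar r$. As in Case 2, choose the unit $r$ so that its $n$ integral roots are simple and admissible. If $e=1$, the remaining root lies in $\QQ_p$. If $e=2$, then $n$ is even, and the substitution $X=c+c^{1-n/2}Y$ gives an equation over $\ZZ_p$ with reduction $\bar\lambda Y^2=\bar r$. The two remaining roots are therefore distinct and unramified. Thus (iii) holds with $r_p=c^er$.
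\end{proof}

\subsection{Rational branch points}
When $B$ is empty, admissibility outside $\Sigma$ is a condition on the values of linear forms. The conditions at $\Sigma$ may, however, force these values into the wrong classes modulo $m_0$. One more map removes this difficulty.

\begin{lemma}\label{rational}
Every configuration with $B=\emptyset$ is solvable.
\end{lemma}
\begin{proof}
Let $\Sigma'\supseteq\Sigma$ be a finite set of primes containing the divisors of $m_0$ and all primes up to $\#A+3$. Enlarge $\Sigma$ to $\Sigma'\cap P$. As before, we may assume that $\infty\notin A$ and that $\infty$ is admissible at every $p\in\Sigma$. Now multiply the coordinate by a high power of $\prod_{p\in\Sigma'}p$. This preserves $\delta_p$ for $p\notin\Sigma'$. Afterwards, every unit of $\ZZ_p^\un$ is admissible for $p\in\Sigma$. Also, every point of $A$ is a reduced fraction $s/t$ in which $s$ is divisible by $m_0$ and by all primes of $\Sigma'$.

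Let $D=2m_0\phi(m_0)$, where $\phi$ is Euler's function, and let $\rho(X)=X^{D-1}-X^D$. The fiber of $\rho$ over $r$ is the set of roots of
$$
h_r(X)=X^D-X^{D-1}+r,
$$
whose discriminant is $\pm r^{D-2}\bigl(D^Dr-(D-1)^{D-1}\bigr)$. Write $r=u/w$ and consider the linear forms
\begin{equation}\label{forms}
u,\qquad w,\qquad D^Du-(D-1)^{D-1}w,\qquad t^Du+s^{D-1}(s-t)w\quad (s/t\in A).
\end{equation}
The last of these is $w\,t^Dh_r(s/t)$. Suppose that all the values \eqref{forms} are primes in $S$, and let $p\in P$. Then $h_r$ has unit discriminant and unit constant term, so its roots $x$ are units of $\ZZ_p^\un$. Each $tx-s$ is a unit as well. Hence $\rho^{-1}(r)$ consists of admissible points.

The forms \eqref{forms} are primitive, and they are all positive when $w>0$ and $u/w$ is large. So they are pairwise nonproportional once repetitions are deleted. Modulo $m_0$, the third form is congruent to $w$, because $D$ is even and $m_0\mid D$. The forms of the last kind are congruent to $u$, because $m_0\mid s$ and $t^D\equiv1$. If $u\equiv w\equiv a_0 \pmod{m_0}$, all the values are therefore congruent to $a_0$.

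There is no obstruction at the other primes. If $p\in\Sigma'$ divides $D$, no form vanishes modulo $p$ at $(1,1)$. If $p\in\Sigma'$ does not divide $D$, then $p$ is odd and the forms have at most three zeros in $\PP^1(\FF_p)$. If $p\notin\Sigma'$, there are fewer than $p$ forms.

We can thus apply Theorem \ref{GTZ} after substituting $u=a_0+m_0u'$ and $w=a_0+m_0w'$. Only $O(H)$ of the resulting pairs have $u=w$ or involve one of the finitely many primes of the progression outside $S$. This leaves $\gg H^2/(\log H)^{\#A+3}$ suitable rational numbers $r$ of height $O(H)$. A thin subset of $\QQ$ contains only $O(H)$ such numbers \cite[\S3.4]{serre}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core} and Theorem \ref{lgp2}]
By Lemmas \ref{descent} and \ref{rational} and induction on $\#B$, every configuration is solvable. Lemma \ref{start} then gives the proposition.

For the theorem, take $y$ and $G$ from Lemma \ref{line} and $\rho$ from the proposition. Consider $\rho\circ y$ as a map to $\PP^1_F$, on $\overline C$ and on each $C_i$. For $r$ outside a thin subset of $F$, all the fibers over $r$ are spectra of fields. This subset meets $\QQ$ in a thin subset of $\QQ$ \cite[\S\S3.2--3.3]{serre}, so the proposition provides an $r$ outside it. By Lemma \ref{line}, the closed point $(\rho\circ y)^{-1}(r)$ satisfies both conditions of Definition \ref{lgp}.
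\end{proof}

\section{Examples}\label{examples}

To apply Theorem \ref{transfer}, it remains to compute $T$ and $T_\infty$. We use the theorems of Ax, Kochen and Ershov \cite{ak,ershov}: the theory of a henselian field of residue characteristic $0$ is determined by the theories of its residue field and value group, and the valued fields $\QQ_p$ and $\QQ_p^\un$ are decidable uniformly in $p$. The latter extends, by interpretation, to explicitly given finite extensions.

\subsection{Local degrees tending to infinity}
Let $\bd$ be computable and nondecreasing. The field $\QQ^{[\bd]}$ is obtained by taking $P$ to be the set of all primes and $E_p=\QQ_p^{(d_p)}$. Here $\OO$ is the ring of integers. Each $E_p$ is a finite extension of $\QQ_p$, which can be computed using Krasner's lemma.

Suppose that $\bd$ is unbounded. Theorem \ref{lgp1} applies, and hence so does Theorem \ref{transfer}. The models of $T_\infty$ are henselian of residue characteristic $0$, their value groups are $\ZZ$-groups, and their residue fields are pseudofinite fields containing $\overline\QQ$. By Ax's theorem \cite{ax}, any two such residue fields are elementarily equivalent. These properties therefore form a complete computable axiomatization of $T_\infty$, which is thus decidable.

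Since $T\subseteq T_\infty$, to decide $T$ we need only treat sentences $\theta\in T_\infty$. Find a proof of $\theta$ from finitely many of the axioms just listed. Using the Weil bounds and the sequence $\bd$, compute $p_0$ such that these axioms hold in $E_p$ for all $p\geq p_0$. Then test $\theta$ in the finitely many fields $E_p$ with $p<p_0$. Hence $T$ is decidable, and so are $\QQ^{[\bd]}$ and its ring of integers.

Suppose instead that $\bd$ is bounded, and let $\ell$ be an odd prime larger than every $d_p$. Then $\ell$ divides no local degree of $\QQ^{[\bd]}$. By the Chebotarev density theorem, it divides the degree of no finite subextension. In a Galois extension of $\QQ$ with this property, the ring of integers is definable \cite[\S\S3--4]{shlap}, and $\ZZ$ is definable in the ring of integers \cite[Theorem 4.8]{mrs}. Both structures are therefore undecidable. This proves part (1) of the Main Theorem.

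\subsection{Ramification in an arithmetic progression}
Let $S$ be as in Section \ref{primes}. If $S$ contains every prime, then $\QQ_S=\overline\QQ$ is decidable. Otherwise, Theorems \ref{lgp2} and \ref{transfer} apply.

The theory of henselian fields with algebraically closed residue field of characteristic $0$ and value group a $\ZZ$-group is complete. So, given a sentence, we can compute $p_0$ such that its truth value in $\QQ_p^\un$ is the same for all $p\geq p_0$. We can compute this value, as well as the values for $p<p_0$. It follows that $T$ and $T_\infty$ are computable from $S$, both when $P$ is finite and when it is infinite. Hence the theory of $\QQ_S$, even with a predicate for its ring of $S$-integers, is computable from $S$.

Conversely, an odd prime $p$ lies in $S$ if and only if $(-1)^{(p-1)/2}p$ is a square in $\QQ_S$. This proves part (2).

\subsection{Maximal unramified extensions}
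Let $K$ be a Galois extension of $\QQ$ containing $\QQ^{(2)}$. Its maximal unramified extension is the field attached to the local data $E_p=K\QQ_p^\un$, with $P$ the set of all primes. Theorems \ref{lgp1} and \ref{transfer} show that this field, together with its ring of integers, is decidable relative to $T$ and $T_\infty$.

Now take $K=\QQ^{(d)}_{ab}$ with $d\geq2$. This is the maximal abelian extension of $\QQ$ of exponent $m=\mathrm{lcm}(1,\dots,d)$. For $p\nmid m$ we have $E_p=\QQ_p^\un(p^{1/e})$, where $e=\gcd(m,p-1)$. For $p\mid m$, the field $E_p$ is an explicit finite extension of $\QQ_p^\un$ inside $\QQ_p^\un(\mu_{p^\infty})$. In all cases the value group is cyclic and the residue field is algebraically closed. The argument of the previous subsection shows that $T$ and $T_\infty$ are decidable, which proves part (3).

\end{document}
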